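\documentclass{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gr}{\mathfrak{g}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Asymptotic growth of potential positivity]{Asymptotic growth of potentially positive elements in free groups of rank two and of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of a free group is potentially positive if some automorphism carries it to a word with no inverse letters. We count the potentially positive words of length $n$ in $F_r$. For every $r\geq 50$ we give an asymptotic formula, of order $n(2r-3)^n$, and show that all but an exponentially small proportion of these words are primitive. For $F_2$, where the order of growth $\lambda^n$ was known, we give an asymptotic formula whose leading coefficient is a nonconstant periodic function of $\log_\lambda n$. In every rank we show that potentially positive words are exponentially negligible. The main tool is a directed, relative form of Whitehead's cut vertex lemma.
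\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group on a set $X$ of $r\geq2$ generators. A reduced word is \textbf{positive} if the inverse of a generator never appears in it. One-relator groups with a positive relator are unusually well behaved:
\begin{itemize}
\item they are residually solvable \cite{Baumslag};
\item they are residually finite if the relator also satisfies $C'(1/6)$ \cite{Wise}.
\end{itemize}
These conclusions depend only on the group. They therefore extend to relators that an automorphism of $F_r$ takes to such a word. A word with a positive automorphic image is called \textbf{potentially positive} \cite{BMS}. The following problem is posed in \cite{DKOO} and in the survey \cite{Shpilrain}.

\begin{question}\label{q:growth}
What is the asymptotic number of potentially positive words of length $n$ in $F_r$?
\end{question}

The closest earlier work is that of Dinowitz, Koch-Hyde, O'Connor and Olive \cite{DKOO}. Their main theorem says that in $F_2$ the number is $\Theta(\lambda^n)$, where $\lambda\approx2.505068$ is the largest root of
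\[
\lambda^4-3\lambda^3+\lambda^2+\lambda-1 .
\]
They also give lower bounds for $3\leq r\leq7$. In higher ranks the best lower bound comes from the \textbf{primitive} words, the members of bases, whose exponential growth rate is $2r-3$ by a theorem of Puder and Wu \cite{PuderWu}. The only upper bound in \cite{DKOO} for $r\geq3$ is that potentially positive words are not exponentially generic. As far as we know, no exponential rate below the trivial $2r-1$ has been proved in any of these ranks.

Write $\PP_r$ for the set of cyclically reduced potentially positive words in $F_r$, and $\gr_n(S)$ for the number of words of length $n$ in a set $S$. Our main result answers Question~\ref{q:growth} in all but finitely many ranks.

\begin{theorem}\label{thm:large}
Let $r\geq50$. There is $\rho_0<2r-3$ such that
\[
\gr_n(\PP_r)=4r(r-1)\,n\,(2r-3)^{n-2}+O(\rho_0^n).
\]
All but $O(\rho_0^n)$ of these words contain some generator exactly once, counting both signs, and so are primitive. The number of all potentially positive words of length $n$ is asymptotic to $\frac{2r-4}{2r-5}\,\gr_n(\PP_r)$.
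\end{theorem}

In rank two we sharpen the $\Theta$-estimate of \cite{DKOO} to an asymptotic formula. Put $\xi=1/\lambda$ and $\Delta=3\xi-2\xi^2-3\xi^3+4\xi^4$, and define
\begin{gather*}
\alpha=\frac{-1+2\xi+2\xi^2-\xi^3}{\Delta}\approx0.06772,\qquad
\beta=\frac{3\xi^2-\xi}{\Delta}\approx0.09988,\\
\Phi(x)=1+\sum_{j\in\mathbb Z}\left(e^{-\alpha\lambda^{x+j}}-e^{-\beta\lambda^{x+j}}\right).
\end{gather*}

\begin{theorem}\label{thm:two}
We have
\[
\gr_n(\PP_2)=8\lambda^n\left(\Phi(\log_\lambda n)+O\left(\frac{\log n}{n}\right)\right).
\]
The number of all potentially positive words of length $n$ in $F_2$ is asymptotic to $\frac{\lambda^2-1}{\lambda^2-3}\,\gr_n(\PP_2)$. The function $\Phi$ is continuous, $1$-periodic and nonconstant, with mean $1+\log_\lambda(\beta/\alpha)\approx1.4231$. In particular $\gr_n(\PP_2)/\lambda^n$ does not converge.
\end{theorem}

For $3\leq r\leq49$ we do not determine the growth rate, but we prove the following bounds.

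\begin{theorem}\label{thm:all}
For $r\geq3$, the number of potentially positive words of length $n$ in $F_r$ is $O(\eta_r^n)$, where $\eta_r=r-1+\sqrt{(r-1)^2+2}<2r-1$. For $r\geq10$ it is $O((2r-3+9/r)^n)$.
\end{theorem}

No algorithm for recognizing potential positivity is needed. We use instead a necessary condition that holds in every rank (Theorem~\ref{thm:cut}), which forbids certain subwords of length two. Roughly speaking, each application of it lowers the growth rate by one. Three applications, relative to a chain of free factors, bring the rate from $2r-1$ to below $2r-3$. The words containing a generator exactly once are the only ones that escape this argument.

\section{Background}

\subsection{Growth and density}

A set $S$ of words \textbf{grows slower than} $\rho$ if $\gr_n(S)=O(\rho_0^n)$ for some $\rho_0<\rho$. It is \textbf{exponentially negligible} in $F_r$ if it grows slower than $2r-1$. The \textbf{density} of $S$ in a set $S'\supseteq S$ is the sequence $\gr_n(S)/\gr_n(S')$. The \textbf{series} of $S$ is $\sum_n\gr_n(S)z^n$. Implied constants may depend on $r$.

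\subsection{Free groups}

For $Y\subseteq X$ let $Y^\pm=Y\cup Y^{-1}$. The elements of $X^\pm$ are \textbf{letters}, and words are reduced. When we regard a cyclically reduced word as a \textbf{cyclic word}, its subwords may wrap around the end. The cyclic word of an arbitrary element is that of its cyclic reduction. All counts are of ordinary words, so distinct rotations are counted separately.

Let $S$ be a set of nontrivial cyclically reduced words, and let $\bar S$ be the set of words whose cyclic reduction is in $S$. Counting conjugators gives
\[
\gr_n(\bar S)=\gr_n(S)+(2r-2)\sum_{j\geq1}(2r-1)^{j-1}\gr_{n-2j}(S).
\]
Suppose $\rho^2>2r-1$. Then a bound $O(\rho^n)$ passes from $S$ to $\bar S$. If $\gr_n(S)\sim h(n)\rho^n$, where $h(n-2j)/h(n)$ is uniformly bounded and tends to $1$ for each $j$, then dominated convergence gives
\[
\gr_n(\bar S)\sim\frac{\rho^2-1}{\rho^2-2r+1}\,\gr_n(S).
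\]
This applies to $h(n)=n$ and to $h(n)=\Phi(\log_\lambda n)$, and gives the two factors stated in the introduction. From now on we count only cyclically reduced words.

We need Cooper's bounded cancellation lemma \cite{Cooper} with an explicit constant. The folding argument is standard (compare \cite[Lemma 3.1]{BFH}), and we include it because the constant matters.

\begin{lemma}\label{lem:bcc}
Let $\psi\in\Aut(F_r)$ and $V=\sum_{x\in X}(|\psi(x)|-1)$.
\begin{enumerate}
\item If $uu'$ is reduced, at most $V$ letters of $\psi(u)$ cancel against $\psi(u')$.
\item If $c$ is a subword of the cyclic word $w$, then deleting the first $V$ and the last $V$ letters of $\psi(c)$ leaves a subword of the cyclic word $\psi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The wedge of loops labeled $\psi(x)$, $x\in X$, has $V+r$ edges. It is carried to the standard rose by exactly $V$ Stallings folds \cite{Stallings}. As $\psi$ is injective, each fold identifies edges $e_1,e_2$ with the same origin and distinct termini.

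Apply one fold to a reduced path. The only pairs that cancel are $\bar e_1e_2$ and $\bar e_2e_1$. Because the termini are distinct, no two such pairs are adjacent, and deleting them causes no further cancellation. So in universal covers a fold is $1$-Lipschitz and maps each geodesic segment into the $1$-neighborhood of the geodesic joining the images of its ends. By induction $\psi(u)$ is within distance $V$ of the geodesic from $1$ to $\psi(uu')$. This is (1).

For (2), write a high power of $w$ as a reduced product $ucu'$ with $u$ and $u'$ long. By (1), applied twice, the middle part of $\psi(c)$ survives in $\psi(ucu')$. It lies far from both ends, hence in the periodic part of this word.
\end{proof}

\subsection{Potential positivity}

In rank two we write $F_2=F(a,b)$, $A=a^{-1}$ and $B=b^{-1}$. A cyclic word that omits $A$ is potentially positive: apply $a\mapsto ab^N$ for large $N$, or invert $b$ if the word is a power of $B$. In the other direction we use the following result, in the form given in \cite[Section 2.3]{DKOO}.

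\begin{theorem}[Goldstein \cite{Goldstein}]\label{thm:gold}
If a cyclic word in $F_2$ is potentially positive, then there are letters $x$ and $y$ such that both neighbors of every occurrence of $x$ are $y$.
\end{theorem}

We call such an $(x,y)$ a \textbf{Goldstein pair} for the word.

\section{Cuts and series}

\subsection{Cuts}

\begin{definition}
Let $Y\subseteq X$ with $|Y|\geq2$. A \textbf{cut} on $Y$ is a pair $(M,P)$ of disjoint nonempty subsets of $Y^\pm$ whose union omits exactly one letter of $Y^\pm$. Its \textbf{size} is $\min(|M|,|P|)$, which is at most $|Y|-1$. A word or cyclic word of $F_r$ is \textbf{good} for the cut if it has no subword $s^{-1}p$ with $s\in M$ and $p\in P$.
\end{definition}

\begin{theorem}\label{thm:cut}
Let $w\neq1$ be potentially positive, and let $Y\subseteq X$ with $|Y|\geq2$. There are an automorphism $\psi$ fixing every element of $Y$ and a cut on $Y$ for which the cyclic word $\psi(w)$ is good.
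\end{theorem}

For $Y=X$ this is a directed analogue of Whitehead's cut vertex lemma \cite{Whitehead}. The proof borrows the familiar device of replacing a set by a corner to lower a crossing number, as in the theory of structure trees \cite{DK} and in surgery on sphere systems \cite{Hatcher}.

For any basis $U$, the boundary $\partial F_r$ is the space of ends of the Cayley tree $T_U$. Each edge of $T_U$ splits $\partial F_r$ into two clopen sets, its \textbf{sides}. For $N\subseteq U^\pm$ let $C(N)$ be the set of ends that begin with a letter of $N$ when written in $U$. The sides of edges are the translates of the sets $C(u)$, $u\in U^\pm$.

Two subsets $J,C$ of $\partial F_r$ \textbf{cross} if the four \textbf{corners} $J\cap C$, $J\cap C^c$, $J^c\cap C$, $J^c\cap C^c$ are all nonempty. Sides from the same tree never cross. A clopen set crosses the sides of only finitely many edges of $T_U$.

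\begin{lemma}\label{lem:corner}
If $J$ and $C$ cross and $K$ crosses neither, then $K$ crosses none of their corners.
\end{lemma}

\begin{proof}
By symmetry suppose that $K$ crosses $J\cap C$. Then $K$ and $K^c$ both meet $J$ and both meet $C$. So each of $J^c$ and $C^c$ is contained in $K$ or in $K^c$. Since $J^c$ meets $C^c$, they are contained in the same one. That set then contains $(J\cap C)^c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The element $w$ is a positive word in some basis $U_0$. Direct the edges of $T_{U_0}$ according to this basis, so that the axis of every conjugate of $w$ is a directed line. Fix $y\in Y$, choose an edge of $T_{U_0}$ on the axis of $y$, and let $J$ be the side to which it points. Then:
\begin{enumerate}
\item[(a)] $J$ contains exactly one of the ends $y^{\pm\infty}$;
\item[(b)] no two translates of $J$ cross;
\item[(c)] if $w'$ is conjugate to $w$, any translate of $J$ containing $w'^{-\infty}$ also contains $w'^{+\infty}$.
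\end{enumerate}
Let $\nu(C)$ be the number of $g\in F_r$ such that $gJ$ crosses $C$. It is unchanged by translating or complementing $C$. Among the bases $U\supseteq Y$, choose one minimizing
\[
\kappa(U)=\sum_{u\in U}\nu(C(u)),
\]
the number of edges of $T_U$ whose sides cross $J$. We will find a translate $J'$ of $J$ such that the sets
\[
M=\{u\in U^\pm: C(u)\subseteq J'\},\qquad P=\{u\in U^\pm: C(u)\cap J'=\emptyset\}
\]
both meet $Y^\pm$ and together omit at most one letter of $U^\pm$. Call a set \emph{pure} if it lies in $J$ or in $J^c$.

Suppose first that $\kappa(U)=0$, so every edge has a pure side. There is a vertex $g$ at which all the sets $gC(u)$ are pure. Indeed, if some edge has two pure sides, take one of its endpoints. Otherwise point every edge towards its impure side. All but finitely many edges point towards $1$, so following the arrows leads to a sink, which we take as $g$. By (a), the ends $y^{\pm\infty}$ lie in different directions at $g$. So $g$ is on the axis of $y$, and these directions are $y$ and $y^{-1}$. Thus $J'=g^{-1}J$ works.

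Now suppose that $\kappa(U)>0$. Take an edge whose sides cross $J$ and which is as far as possible from $1$, and let $g$ be its far endpoint. Every other direction at $g$ is pure, since otherwise the sides of a more distant edge would cross $J$. So for $J'=g^{-1}J$ the sets $M$ and $P$ omit a single letter $v$, and $J'$ crosses $C(v)$. The sets $C(M)$ and $C(P)$ are two corners of $J'$ and $C(v)$. By (b) and Lemma~\ref{lem:corner}, any translate of $J$ crossing one of these corners crosses $C(v)$. The translate $J'$ crosses $C(v)$ but neither corner. Hence
\begin{equation}\label{eq:descent}
\nu(C(M))<\nu(C(v)),\qquad \nu(C(P))<\nu(C(v)).
\end{equation}

Assume that one of $M,P$, say $Q$, is disjoint from $Y^\pm$. If $v^{-1}\notin Q$, put $c=v$ and $N=Q$. Otherwise put $c=v^{-1}$ and $N=Q\setminus\{c\}$. In both cases $c^{\pm1}\notin N$, and $C(N\cup\{c\})$ is $C(M)$, $C(P)$, or the complement of one of them.

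Perform the corresponding Whitehead move. That is, insert at each vertex of $T_U$ a new edge separating the directions $N\cup\{c\}$ from the others, and then collapse the edges labeled $c^{\pm1}$. The result is the tree of the basis $U'$ obtained from $U$ by multiplying $u$ on the left by $c^{-1}$ when $u\in N$, and on the right by $c$ when $u^{-1}\in N$. As $N$ is disjoint from $Y^\pm$, we have $Y\subseteq U'$. The sides of the uncollapsed edges are unchanged, so by \eqref{eq:descent}
\[
\kappa(U')=\kappa(U)-\nu(C(v))+\nu(C(N\cup\{c\}))<\kappa(U).
\]
This contradicts minimality. So $M$ and $P$ both meet $Y^\pm$.

Finally, suppose that $w$, written cyclically in $U$, contains $s^{-1}p$ with $s\in M$ and $p\in P$. Then a conjugate $w'$ has $w'^{-\infty}\in C(s)$ and $w'^{+\infty}\in C(p)$, contrary to (c). Let $\psi$ take $U$ to $X$ and fix $Y$ pointwise. Intersect $M$ and $P$ with $Y^\pm$, and if no letter is now omitted, delete one from the larger set. This gives the required cut.
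\end{proof}

\subsection{Counting good words}

\begin{lemma}\label{lem:series}
Consider a cut of size $t$ on $Y$, and let $m=2|Y|$. The series $H(z)$ of the good words in $F(Y)$ is bounded, coefficient by coefficient, by
\[
\frac{1+(t+1)z}{1-(m-1-t)z-t(t+1)z^2}.
\]
\end{lemma}

\begin{proof}
Inverting words interchanges $M$ and $P$, so assume $|P|=t$. Let $h_n$ count the good words of length $n$, so that $h_0=1$ and $h_1=m$. A nonempty good word has $m-1-t$ good extensions by one letter if it ends in $M^{-1}$, and $m-1$ otherwise. Only $t+1$ letters lie outside $M^{-1}$. Hence $h_{n+1}\leq(m-1-t)h_n+t(t+1)h_{n-1}$ for $n\geq1$.
\end{proof}

We will use the lemma as follows. Given $\rho>0$, put $d=\rho-m+1$ and
\[
f(d,t)=\frac{\rho(d+t)-t(t+1)}{\rho+t+1}.
\]
If $f(d,t)>0$, then the good words grow slower than $\rho$, and
\begin{equation}\label{eq:H}
zH(z)\leq 1/f(d,t)\qquad\text{at }z=1/\rho.
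\end{equation}
An inequality $f(d,t)\geq c$ says that a concave function of $t$ is nonnegative. So on any interval of positive $t$, the minimum of $f$ is attained at an endpoint. For the upper endpoint we record that, when $d\geq0$,
\begin{equation}\label{eq:end}
f(d,\rho/2)\geq\frac{\rho(\rho-2)}{6\rho+4},
\end{equation}
which exceeds $2$ for $\rho\geq17$ and exceeds $3$ for $\rho\geq97$.

\section{Lower bounds}

\subsection{Rank 2}

Let $\mathcal G$ be the set of cyclically reduced words that contain $b$ or $B$ and have $(B,a)$ as a Goldstein pair. The exponent of $a$ between two cyclically consecutive letters from $\{b,B\}$ is a \textbf{gap}, of type $bb$, $bB$, $Bb$ or $BB$. A word containing $b$ or $B$ is in $\mathcal G$ exactly when its gaps of the last three types are positive. The automorphism $\varphi\colon b\mapsto ba$ raises each $bb$-gap by $1$, lowers each $BB$-gap by $1$, and fixes the other gaps.

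For $t\geq1$ define the following subsets of $\mathcal G$:
\begin{itemize}
\item $S_\infty$ consists of the words with no $BB$-gap;
\item $S_t$ consists of the words whose $BB$-gaps are all at least $t$ and whose $bb$-gaps are all at least $-t-1$;
\item $S_t'\subseteq S_t$ consists of the words with no $BB$-gap equal to $t$;
\item $\mathcal E_t\subseteq S_t\setminus S_t'$ consists of the words with two consecutive $bb$-gaps in $\{-t,-t-1\}$.
\end{itemize}
Apart from powers of $a$, the sets $S_\infty$ and $S_t$ are those called $R^\infty$ and $R^{t-1}L$ in \cite{DKOO}, where the first claim of the next lemma is proved.

\begin{lemma}\label{lem:suff}
Every word in $S_\infty$ is potentially positive. So is every word in $S_t\setminus(S_t'\cup\mathcal E_t)$.
\end{lemma}

\begin{proof}
If $w\in S_\infty$, then the cyclic word $\varphi^N(w)$ omits $A$ for large $N$.

Let $w\in S_t\setminus(S'_t\cup\mathcal E_t)$, and let $w'$ be the cyclic word $\varphi^t(w)$. Its $bb$-gaps are at least $-1$ and its other gaps are nonnegative. So both neighbors of each $A$ are $b$. A subword $Ab^iA$ would come from consecutive $bb$-gaps $-1,0,\dots,0,-1$ of $w'$, which is excluded since $w\notin\mathcal E_t$. Thus interchanging $a$ and $b$ takes $w'$ into $S_\infty$, unless $w'$ omits $A$ altogether. In either case $w'$ is potentially positive.
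\end{proof}

\subsection{Higher ranks}

A word in which some generator occurs exactly once, counting both signs, is primitive and hence potentially positive. These are the words that Puder and Wu \cite{PuderWu} show to be generic among cyclically reduced primitive words.

\begin{lemma}\label{lem:once}
For $r\geq3$, the number of cyclically reduced words of length $n$ in which some generator occurs exactly once is
\[
4r(r-1)\,n\,(2r-3)^{n-2}+O\big(n^2(2r-5)^n\big).
\]
\end{lemma}

\begin{proof}
There are $2r$ choices for the letter, $n$ for its position, and $(2r-2)(2r-3)^{n-2}$ for the rest of the cyclic word. A word is counted more than once only if two generators each occur exactly once. There are $O(n^2(2r-5)^n)$ such words.
\end{proof}

\section{Upper bounds}

\subsection{Rank 2}

We first show that Lemma~\ref{lem:suff} accounts for nearly all potentially positive words. The argument for (1) below is essentially the one in \cite[Section 6]{DKOO}.

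\begin{lemma}\label{lem:nec}\leavevmode
\begin{enumerate}
\item $\PP_2\cap\mathcal G$ is contained in the disjoint union of $S_\infty$ and the sets $S_t\setminus S_t'$, $t\geq1$.
\item $\gr_n(\PP_2)=8\,\gr_n(\PP_2\cap\mathcal G)+O\big((1+\sqrt2)^n+\gr_n(S_1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cyclic word that contains $b$ and $B$, has positive $bB$- and $Bb$-gaps, and has a negative $bb$-gap. In it $b$ is followed both by $a$ and by $A$, and $a$ is preceded both by $b$ and by $B$. Its only possible Goldstein pairs are therefore $(B,a)$ and $(A,b)$.

Suppose that $w\in\mathcal G$ has least $BB$-gap $t$ and has a $bb$-gap below $-t-1$. Then $\varphi^t(w)$ is a word of the kind just described, and it contains both $BB$ and $AA$. It has no Goldstein pair, so $w$ is not potentially positive. This proves (1).

There are $O((1+\sqrt2)^n)$ words of length $n$ that omit a letter. Any other word of $\PP_2$ has one of the eight Goldstein pairs $(x,y)$ with $y\neq x^{\pm1}$. The eight signed permutations of $\{a,b\}$ permute these pairs transitively. If a word of $\mathcal G$ contains all four letters and has a second pair, that pair is $(A,b)$, and so the word is in $S_1$. This proves (2).
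\end{proof}

The remaining analysis follows the classical treatment of longest runs, where periodic fluctuations arise in the same way \cite{Knuth}, \cite[Section V.2]{FS}.

\begin{lemma}\label{lem:roots}
We have $\gr_n(S_\infty)=\lambda^n+O(2^n)$, and each $S_t$ grows slower than $\lambda$. There is $t_0$ such that, uniformly for $t\geq t_0$,
\[
\gr_n(S_t)=\zeta_t^{-n}+O(2^n),\qquad \gr_n(S_t')=(\zeta_t')^{-n}+O(2^n),
\]
where $\lambda\zeta_t=1+\alpha\xi^{t+1}+O(t\xi^{2t})$ and $\lambda\zeta'_t=1+\beta\xi^{t+1}+O(t\xi^{2t})$.
\end{lemma}

\begin{proof}
Consider the words of $\mathcal G$ with $bb$-gaps at least $-s$ and $BB$-gaps at least $t$. They are closed paths, with a marked position, for the transfer matrix on $\{b,B\}$
\[
T(z)=\frac{z}{1-z}\begin{pmatrix}1+z-z^{s+1}&z\\ z&z^t\end{pmatrix}.
\]
Their series is therefore $-z\frac{d}{dz}\log\det(I-T(z))$. Moreover
\[
(1-z)^2\det(I-T(z))=(1-2z-z^2+z^{s+2})(1-z-z^{t+1})-z^4 .
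\]
For $S_\infty$, where $s=t=\infty$, this polynomial is $D(z)=1-3z+z^2+z^3-z^4$. For $S_t$ and $S_t'$ it is, respectively,
\begin{align*}
D_t(z)&=D(z)+z^{t+1}(-1+2z+2z^2-z^3)-z^{2t+4},\\
\tilde D_t(z)&=D(z)+z^{t+1}(3z^2-z)-z^{2t+5}.
\end{align*}
Note that $D(\xi)=0$ and $\xi D'(\xi)=-\Delta$.

For every $t\geq1$ we have $D_t(\xi)=\xi^{t+1}(\alpha\Delta-\xi^{t+3})>0$, because $\alpha\Delta>0.053$ and $\xi^4<0.026$. The lower right entry of $T(\xi)$ is also less than $1$. So the nonnegative matrix $T(\xi)$ belonging to $S_t$ has spectral radius less than $1$, and $S_t$ grows slower than $\lambda$.

On $|z|=1/2$ we have $|1-3z|\geq1/2$ and $|z^2+z^3-z^4|\leq7/16$. By Rouch\'e's theorem $\xi$ is the only zero of $D$ in the disc $|z|\leq1/2$, and it is simple. On this disc $D_t-D=O(2^{-t})$. So for large $t$ the polynomial $D_t$ has a single zero $\zeta_t$ there, necessarily real, and $D_t'/D_t$ is bounded on the circle uniformly in $t$. Cauchy's formula now gives the stated counts for $S_\infty$ and $S_t$.

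Since $|D(z)|\geq c|z-\xi|$ on the disc for some $c>0$, we have $\zeta_t-\xi=O(2^{-t})$. Hence $\zeta_t^t=O(\xi^t)$, then $\zeta_t-\xi=O(\xi^t)$, and then $\zeta_t^t=\xi^t(1+O(t\xi^t))$. Substituting in $D_t(\zeta_t)=0$ gives the expansion of $\zeta_t$. The same argument applies to $\tilde D_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Enlarge $t_0$ so that, for some $c>0$ and all $t\geq t_0$, Lemma~\ref{lem:roots} gives
\[
(\lambda\zeta_t)^{-n}\leq e^{-cn\xi^t},\qquad
(\lambda\zeta_t)^{-n}=e^{-\alpha n\xi^{t+1}}+O\big(nt\xi^{2t}e^{-cn\xi^t}\big),
\]
and likewise for $\zeta_t'$ with $\beta$. We have
\begin{equation}\label{eq:err}
\sum_{t\geq1}nt\xi^{2t}e^{-cn\xi^t}=\frac1n\sum_{t\geq1}t\,(n\xi^t)^2e^{-cn\xi^t}=O\left(\frac{\log n}{n}\right).
\end{equation}
The finitely many sets $S_t$ with $t<t_0$ grow slower than $\lambda$. For $t>n$ the set $S_t\setminus S_t'$ has no words of length $n$. Therefore
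\[
\gr_n(S_\infty)+\sum_{t\geq1}\gr_n(S_t\setminus S'_t)
=\lambda^n\Big(1+\sum_{t=t_0}^n\big(e^{-\alpha n\xi^{t+1}}-e^{-\beta n\xi^{t+1}}\big)+O\big(\tfrac{\log n}{n}\big)\Big).
\]
Extending the sum over all $t\in\mathbb Z$ changes it by an exponentially small amount, and turns the main term into $\lambda^n\Phi(\log_\lambda n)$.

A word in $\mathcal E_t$ has a cyclic subword $bA^ibA^jb$ with $i,j\in\{t,t+1\}$. Deleting $bA^ibA^j$ leaves a word of $S_t$ of length $n-i-j-2$. So for $t\geq t_0$,
\[
\gr_n(\mathcal E_t)=O\big(n\xi^{2t}e^{-cn\xi^t}\lambda^n+n2^n\big).
\]
By \eqref{eq:err}, the sum of these terms over $t\leq n$ is absorbed in the error. Lemmas~\ref{lem:suff} and~\ref{lem:nec} now give the formula for $\gr_n(\PP_2)$.

The series for $\Phi$ converges locally uniformly and is $1$-periodic. Put $\chi_k=-2\pi ik/\log\lambda$. The substitution $u=\lambda^x$ shows that the $k$th Fourier coefficient of $\Phi-1$ is
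\[
\frac1{\log\lambda}\int_0^\infty(e^{-\alpha u}-e^{-\beta u})u^{\chi_k-1}\,du .
\]
This equals $\log_\lambda(\beta/\alpha)$ for $k=0$, and $\Gamma(\chi_k)(\alpha^{-\chi_k}-\beta^{-\chi_k})/\log\lambda$ otherwise. The coefficient for $k=1$ is nonzero because $1<\beta/\alpha<\lambda$. So $\Phi$ is nonconstant. Every tail of the sequence $\log_\lambda n$ is dense modulo $1$, so $\Phi(\log_\lambda n)$ does not converge.
\end{proof}

The fluctuation is small: numerically, $\Phi$ stays within $10^{-4}$ of its mean. It is asked in \cite{DKOO} whether $R^\infty$ is generic in $\PP_2$, and simulations reported there suggest a limiting density less than $1$. Theorem~\ref{thm:two} and Lemma~\ref{lem:roots} settle the matter.

\begin{corollary}
The density of $R^\infty$ in $\PP_2$ is $1/(8\Phi(\log_\lambda n))+o(1)$. It oscillates near $0.088$ and has no limit. The union of the eight symmetric copies of $R^\infty$ is not generic either, its density being near $0.703$.
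\end{corollary}

\subsection{Higher ranks}

One application of Theorem~\ref{thm:cut} gives a bound in every rank.

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:all}]
With $Y=X$ the automorphism $\psi$ is the identity. So every nontrivial word of $\PP_r$ is good for one of finitely many cuts on $X$. The number $\eta=\eta_r$ satisfies $\eta^2=(2r-2)\eta+2$. For $1\leq t\leq r-1$ we get
\[
\eta^2-(2r-1-t)\eta-t(t+1)=(t-1)(\eta-t-2)\geq0,
\]
since $\eta>2r-2\geq r+1$. By Lemma~\ref{lem:series} there are $O(\eta^n)$ good words of length $n$ for each cut.
\end{proof}

For the rest of the section let $r\geq10$, and put
\[
q=2r-3,\qquad \rho=\begin{cases}q&\text{if }r\geq50,\\ q+9/r&\text{if }r<50.\end{cases}
\]
Let $\mathcal N$ be the set of nontrivial words of $\PP_r$ in which no generator occurs exactly once. By Lemma~\ref{lem:once}, Theorem~\ref{thm:large} and the second claim of Theorem~\ref{thm:all} both follow from the next result.

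\begin{theorem}\label{thm:N}
The set $\mathcal N$ grows slower than $\rho$.
\end{theorem}

Let $w\in\mathcal N$, regarded as a cyclic word. We attach some structure to $w$, discarding along the way two sets of words that grow slower than $q$.

\smallskip\noindent\emph{The first cut.}
The word $w$ is good for a cut $(M,P)$ on $X$, of size $t$ say. The concave function $q(t-2)-t(t+1)$ is positive at $t=3$ and at $t=r-1$, where its values are $q-12$ and $(q^2-10q-3)/4$. By Lemma~\ref{lem:series}, the words with $t\geq3$ grow slower than $q$, and we discard them.

If $|P|=t\leq2$, then a letter of $P$ has at most two possible predecessors in $w$. If $|M|=t\leq2$, then a letter of $M^{-1}$ has at most two possible successors. In either case, after changing the sign of a generator if necessary, there are $x\in X$ and a list $\Pi$ of at most two words of length two with the following property:
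\begin{equation}\label{eq:Pi}
\text{every $x^{-1}$ in $w$ lies in an occurrence of a word of $\Pi$.}
\end{equation}

\smallskip\noindent\emph{The second cut.}
Apply Theorem~\ref{thm:cut} to $Y=X\setminus\{x\}$, obtaining $\psi$ and a cut on $Y$. From now on ``good'' refers to this cut. Call a word of $F(Y)$ \textbf{tame} if it or its inverse is good. By Lemma~\ref{lem:series} and the inequality $qt>t(t+1)$, the tame words grow slower than $q$. If $x^{\pm1}$ does not occur in $w$, then $w=\psi(w)$ is good, and we discard it. So we have
\[
w=x^{\epsilon_1}u_1x^{\epsilon_2}u_2\cdots x^{\epsilon_k}u_k,\qquad k\geq2,\quad\epsilon_i=\pm1,\quad u_i\in F(Y),
\]
with indices modulo $k$. The words $u_i$, which may be empty, are the \textbf{segments} of $w$. An \textbf{arc} is a subword that begins and ends with $x^{\pm1}$.

Write $\psi(x)=g_-sg_+^{-1}$, where $g_\pm\in F(Y)$ and $s$ begins and ends with $x^{\pm1}$. The Stallings graph of $\langle Y,s\rangle$ is the standard rose only if $s=x^{\pm1}$. Following $\psi$ by $x\mapsto x^{-1}$ if necessary, we may assume $s=x$. No letters $x^{\pm1}$ cancel in the cyclic word $\psi(w)$. Hence
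\begin{equation}\label{eq:seg}
u_i=g_{\epsilon_i}\,u_i'\,g_{-\epsilon_{i+1}}^{-1}\qquad\text{in $F(Y)$, with $u_i'$ good.}
\end{equation}
Reducing the right side gives a factorization $u_i=\pi_i\mu_i\sigma_i$ without cancellation. Here $\pi_i$ is a prefix of $g_{\epsilon_i}$, the word $\mu_i$ is good, and $\sigma_i^{-1}$ is a prefix of $g_{-\epsilon_{i+1}}$.

For each sign $\epsilon$, let $d_\epsilon$ be the longest of the prefixes of $g_\epsilon$ that arise in this way. The pair $(d_+,d_-)$ is the \textbf{dictionary} of $w$. It can be read off from two segments.

\smallskip
The proof of Theorem~\ref{thm:N} rests on two facts about this structure. The first is where we use $k\geq2$.

\begin{proposition}\label{prop:long}
Let $u$ be a segment of length $L$, and let $j=\lfloor L/9\rfloor$. Either $u$ has a tame subword of length $j$, or there are at most two further segments such that some word of length $j$ occurs, up to inversion, at two different positions in $u$ and these segments.
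\end{proposition}

\begin{proposition}\label{prop:arcs}
There are constants $C$ and $\rho_1<\rho$, depending only on $r$, with the following property. For each $x$ and each dictionary, at most $C\rho_1^n$ words of length $n$ occur as arcs of words $w$ with that $x$ and that dictionary.
\end{proposition}

We first deduce the theorem from these propositions.

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Fix $x$ and the second cut, for which there are finitely many choices. In a word $w$ of length $n$, select a longest segment $u$, the further segments given by Proposition~\ref{prop:long}, and two segments from which the dictionary can be read. At most five segments are selected. If their total length is $\ell$, then $|u|\geq\ell/5$, so $j\geq\ell/45-1$.

There are $n^{O(1)}$ choices for the positions of the selected segments, of the subwords of length $j$ in Proposition~\ref{prop:long}, and of the two dictionary words. Fix these positions. With no constraint, the selected segments could be filled in $O(q^\ell)$ ways. A tame subword of length $j$ reduces this bound by a factor exponential in $j$.

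So does a repeated subword. If we fill in the letters from left to right, the $j$ letters of the later occurrence are forced. This remains true when the two occurrences overlap, since a reduced word cannot overlap its own inverse. Thus there are $O((\theta q)^\ell)$ fillings, for a constant $\theta<1$.

The filling determines the dictionary. The rest of $w$ consists of at most five arcs, of total length $n-\ell$. By Proposition~\ref{prop:arcs} they can be chosen in $O(\rho_1^{n-\ell})$ ways. The number of words $w$ is therefore at most
\[
n^{O(1)}\sum_{\ell=0}^n(\theta q)^\ell\rho_1^{n-\ell}.
\]
Both $\theta q$ and $\rho_1$ are less than $\rho$, which proves the theorem.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
We may assume $j\geq1$. Suppose that both alternatives fail.

Form a graph with two vertices $+$ and $-$, and with an edge labeled $u_i$ from $\epsilon_i$ to $-\epsilon_{i+1}$ for each $i$. Both vertices have degree $k\geq2$. Loops have nontrivial labels because $w$ is cyclically reduced. By \eqref{eq:seg}, the label of a closed path with at most four edges is conjugate to a product of at most four tame words. Any cyclically reduced conjugate of this label is then a concatenation of at most five tame words.

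We will find such a conjugate containing a subword $u_0$ of $u$ with $|u_0|>L-4j\geq5j$. Then $u_0$ has a tame subword of length $j$, which is a contradiction. There are three cases.

\emph{The edge $u$ is a loop.} Write $u=\gamma u_0\gamma^{-1}$ with $u_0$ cyclically reduced. As there is no repeat, $|\gamma|<j$.

\emph{The edge $u$ is not a loop and has a parallel edge.} Let $s$ be the label of that edge, read in the same direction, and use the closed path $us^{-1}$. Cancel the common suffix of $u$ and $s$, and then the common prefix of what remains. Each has length less than $j$. If part of $s$ survives, the result is cyclically reduced. If not, the result is a subword of $u$, and cyclic reduction removes fewer than $j$ further letters from each of its ends.

\emph{The edge $u$ is the only edge between the two vertices.} Since $k\geq2$, there are loops $s$ and $s'$ at its terminal and initial vertices. Use the closed path $usu^{-1}s'$. Let $\gamma$ be the longest prefix of $u^{-1}$ that is a prefix of one of the reduced infinite words $s^{\pm\infty}$. Define $\gamma'$ in the same way from $u$ and $s'$.

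We claim that $|\gamma|<2j$. Otherwise, write $s=hch^{-1}$ with $c$ cyclically reduced, so that $\gamma$ is a prefix of $hc^{\pm\infty}$. If $|hc|\geq j$, the first $j$ letters of $\gamma$ also occur in $s^{\pm1}$. If $|hc|<j$, the $j$ letters of $\gamma$ that follow $h$ recur $|c|$ places later. Either way there is a repeat, so the claim holds. Likewise $|\gamma'|<2j$.

Thus $u=\gamma'u_0\gamma^{-1}$ with $|u_0|>L-4j$. Let $s_1$ and $s_1'$ be the reduced forms of $\gamma^{-1}s\gamma$ and $\gamma'^{-1}s'\gamma'$. The label of the path is conjugate to $u_0s_1u_0^{-1}s_1'$. If $s_1^{\pm1}$ began with the first letter of $u_0^{-1}$, then $\gamma$ could be extended by that letter, contrary to its maximality. The same holds for $s_1'$ and $u_0$. So $u_0s_1u_0^{-1}s_1'$ is cyclically reduced, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
All cuts and lists of two-letter words below range over finite sets, so we may fix them. In an arc we mark the following subwords, called \textbf{patches}:
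\begin{enumerate}
\item[(i)] $x^{\epsilon_i}\pi_i$, for each segment $u_i$ of the arc with $\pi_i\neq1$;
\item[(ii)] $\sigma_ix^{\epsilon_{i+1}}$, for each segment $u_i$ of the arc with $\sigma_i\neq1$;
\item[(iii)] each occurrence of a word of $\Pi$ that is not inside a patch of kind (i) or (ii).
\end{enumerate}
Two patches meet only when the last letter of one is the first letter of the other. A \textbf{cluster} is a maximal chain of patches linked in this way.

Let $\Sigma(z)$ be an upper bound, independent of the dictionary, for the sum of $z^{|\tau|-1}$ over the words $\tau$ that can be patches for a given dictionary. The series of the possible clusters is at most $z\Sigma/(1-\Sigma)$.

Set aside the first and the last letter of the arc whenever they are letters $x^{-1}$ lying in no patch. What remains alternates between clusters and possibly empty stretches that meet no patch. We call these stretches \textbf{plain}. By \eqref{eq:Pi} they do not contain $x^{-1}$. If $W(z)$ bounds the series of the possible plain words, then the series of the arcs is at most
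\[
(1+z)^2\,W\sum_{i\geq0}\left(\frac{zW\Sigma}{1-\Sigma}\right)^i .
\]
Our bounds $W$ and $\Sigma$ will be rational series with nonnegative coefficients, independent of the dictionary. It therefore suffices to show that they converge at $z=1/\rho$, with $\Sigma<1$ and
\begin{equation}\label{eq:crit}
zW\cdot\frac{\Sigma}{1-\Sigma}<1 .
\end{equation}
Indeed, the same then holds at a slightly larger $z=1/\rho_1$, which gives the proposition.

\smallskip\noindent\emph{Case 1: $r<50$, or the second cut has size $t\geq2$.}
For a given dictionary there are at most two patches of kind (i) of each length, and the same is true for kind (ii). Since $|\Pi|\leq2$, we can take $\Sigma=6z/(1-z)$. Then $\Sigma/(1-\Sigma)=6/(\rho-7)<1$.

A plain word consists of subwords of the good words $\mu_i$, separated by letters $x$. So its series is at most $H/(1-zH)$. By \eqref{eq:H} we may take $W$ with $zW\leq1/(f(d,t)-1)$, where $d=\rho-q$. We must check that
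\[
f(d,t)-1>\frac6{\rho-7}.
\]
We have $t\leq r-2<\rho/2$, and the inequality holds at $\rho/2$ by \eqref{eq:end}. Only the lower endpoint remains. If $r<50$, then $\rho\geq17.9$ and $\rho d>18-27/r\geq15.3$, so
\[
f(d,1)-1=\frac{\rho d-4}{\rho+2}>\frac{11.3}{\rho+2}>\frac6{\rho-7}.
\]
If $r\geq50$, then $\rho=q\geq97$ and
\[
f(0,2)-1=\frac{q-9}{q+3}\geq0.88>\frac6{q-7}.
\]

\smallskip\noindent\emph{Case 2: $r\geq50$ and the second cut has size $1$.}
Now $\rho=q\geq97$. We treat the case where the set $P$ of the second cut is a singleton, the other case being its mirror image. After changing the sign of a generator if necessary, $P=\{y^{-1}\}$ with $y\in Y$. Let $v$ be the omitted letter. In a good word of $F(Y)$, each $y^{-1}$ is the first letter or is preceded by $v^{-1}$.

Apply Theorem~\ref{thm:cut} a third time, to $w$ and $Y'=X\setminus\{x,y\}$. This gives an automorphism $\psi'$ and a \emph{third cut}. Call a reduced word of length two in the letters $Y'^\pm\cup\{x,y\}$ \textbf{illegal} if the images of its two letters under $\psi'$ cancel at their junction. Since $\psi'$ fixes $Y'$, at most eight words are illegal: four with both letters in $\{x,y\}$, and one of each of the forms $xe$, $ye$, $ex$, $ey$ with $e\in Y'^\pm$.

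We modify the patches in two ways. If $\mu_i$ begins with $y^{-1}$, the patch of kind (i) is now $x^{\epsilon_i}\pi_iy^{-1}$, whether or not $\pi_i$ is empty. We also add $v^{-1}y^{-1}$ and the illegal words to $\Pi$, so that $|\Pi|\leq11$. Patches still meet only at their end letters, and there are now at most four of kind (i) of each length. So we can take $\Sigma=17z/(1-z)$, and
\begin{equation}\label{eq:Sigma}
\frac{\Sigma}{1-\Sigma}=\frac{17}{q-18}\leq\frac{17}{79}.
\end{equation}

Every $y^{-1}$ now lies in a patch. Hence a plain word $c$ uses only the letters $Y'^\pm\cup\{x,y\}$ and has no illegal subword. In particular $\psi'(c)$ is the concatenation of the images of the letters of $c$.

Suppose that $c=c_1c_2c_3$, where each of $c_1$ and $c_3$ contains both $x$ and $y$. The constant of Lemma~\ref{lem:bcc} for $\psi'$ is $V=|\psi'(x)|+|\psi'(y)|-2$, so $\psi'(c_1)$ and $\psi'(c_3)$ are longer than $V$. By that lemma, $\psi'(c_2)$ is a subword of the cyclic word $\psi'(w)$. Since $\psi'$ fixes $Y'$, it follows that
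\begin{equation}\label{eq:middle}
\text{$c_2$ is good for the third cut.}
\end{equation}

We now count reduced words in the letters $Y'^\pm\cup\{x,y\}$, evaluating all series at $z=1/q$. The words with neither $x$ nor $y$, and the words with no $x$, have respective series
\[
R_0=\frac{1+z}{1-(q-2)z}=\frac{q+1}2,\qquad R_1=\frac{R_0}{1-zR_0}=\frac{q(q+1)}{q-1}.
\]
Thus $zR_0>1/2$ and $zR_1\leq98/96<1.021$. We need three more series.
\begin{itemize}
\item The words missing $x$ or $y$ have series $E=2R_1-R_0$, and $zE<1.542$.
\item The words that contain both $x$ and $y$, while no proper prefix does, have series $K=2z(R_1-R_0)<1.042$. The same is true with suffixes in place of prefixes.
\item The words that are good for the third cut have series $G=H'/(1-2zH')$, where $H'$ counts the good words of $F(Y')$. Here $m=q-1$ and $d=2$. By \eqref{eq:end} we have $f(2,t)\geq f(2,1)=(3q-2)/(q+2)$. So \eqref{eq:H} gives $zG\leq(q+2)/(q-6)<1.088$.
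\end{itemize}

Given a plain word, remove its shortest prefix containing both $x$ and $y$, if there is one. Then remove the shortest such suffix of the remainder, if there is one. When both exist, the part left over satisfies \eqref{eq:middle}. So we can take $W=E+KE+K^2G$, and
\[
zW<1.542\cdot2.042+1.042^2\cdot1.088<4.4 .
\]
Since $4.4\cdot17<79$, this and \eqref{eq:Sigma} give \eqref{eq:crit}.
\end{proof}

\section{Towards the remaining ranks}

Theorem~\ref{thm:large} cannot hold for every $r\geq3$, since the lower bounds given in \cite{DKOO} exceed $2r-3$ for $3\leq r\leq7$. On the other hand, the threshold $50$ comes only from the numerical estimate \eqref{eq:crit}. That estimate uses just three cuts, and it gives up all information at each cluster. We do not expect it to be sharp.

\begin{question}
What is the least $r_0$ such that, for every $r\geq r_0$, the proportion of primitive words among the potentially positive words of length $n$ in $F_r$ tends to $1$?
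\end{question}

The table lists the resulting bounds on the exponential growth rate of the potentially positive words. The lower bounds marked $*$ are quoted from \cite{DKOO} and play no part in our proofs. The rate in rank $2$ is also due to \cite{DKOO}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
rank & lower bound & upper bound & asymptotic formula\\
\hline\hline
$2$ & $\lambda$ & $\lambda$ & Theorem~\ref{thm:two}\\ \hline
$3$ & $4.024^*$ & $4.450$ & open\\ \hline
$4$ & $5.746^*$ & $6.317$ & open\\ \hline
$5$ & $7.509^*$ & $8.243$ & open\\ \hline
$6$ & $9.290^*$ & $10.197$ & open\\ \hline
$7$ & $11.083^*$ & $12.165$ & open\\ \hline
$8$ & $13$ & $14.142$ & open\\ \hline
$9$ & $15$ & $16.125$ & open\\ \hline
$10\leq r\leq49$ & $2r-3$ & $2r-3+9/r$ & open\\ \hline
$r\geq50$ & $2r-3$ & $2r-3$ & Theorem~\ref{thm:large}\\ \hline
\end{tabular}
\end{center}

\end{document}
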